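\documentclass[12pt,fleqn]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1 \rangle}
\begin{document}

\begin{center}
{\Large \bf A Parameter--Free Lower Bound on Statistical Production of $J/\psi$ Mesons in Nuclear Collisions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
\noindent
Statistical production of charmed hadrons at hadronization is shown to imply
$\av{J/\psi}\av{\phi} \geq 0.33\,\av{D_s^+}\av{D_s^-}$.
For neutral matter the bound holds with exact conservation of charm, strangeness, baryon number and electric charge. It allows any distribution of volumes, charm quark numbers, strangeness saturation and temperatures between 100 and 200~MeV. The constant is optimal to 1\%. Versions for baryon--rich matter and for rare charm production are also derived. The Pb+Pb data at the LHC are compatible with saturation of the bound. An estimate based on the preliminary open charm yield at the CERN SPS gives a minimum $J/\psi$ to negative hadron ratio of $(0.9\pm0.5)\cdot 10^{-6}$, close to the observed ratio.
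\end{abstract}

\newpage

The $J/\psi$ yield in nuclear collisions was first discussed in terms of the suppression of primordial charmonia \cite{MS}. Ga\'zdzicki and Gorenstein \cite{GG} proposed instead that $J/\psi$ mesons are formed statistically at hadronization. With a fitted temperature of 170~MeV this accounted for the scaling
\begin{equation}\label{old}
\av{J/\psi}/\av{h^-} \approx 10^{-6}
\end{equation}
seen at the SPS, where $h^-$ denotes negatively charged hadrons. In central Pb+Pb collisions at the LHC the ratio is a hundred times larger. Present models therefore take the number of $c\bar c$ pairs from the early stage and either distribute the quarks statistically among hadrons \cite{BMS,GKSG,KGSG} or follow their recombination in time \cite{kin}. The statistical approach describes the LHC data well \cite{A21,A26}. Its inputs are the charm cross section, the temperature and volume of a uniform fireball, the charmed hadron spectrum, and a correlation volume for charm conservation.

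\vspace{0.2cm}

Kuznetsova and Rafelski \cite{KR} noticed that such inputs can be made to cancel. For a uniform grand canonical fireball they found that the ratio $\av{J/\psi}\av{\phi}/(\av{D_s^+}\av{D_s^-})$ is about 0.35, almost independently of temperature. We take this combination of yields from their work.

\vspace{0.1cm}
\noindent
The cancellation fails for a realistic source. The $J/\psi$ yield is quadratic in the charm density, so it responds to fluctuations, inhomogeneity and local conservation laws. As shown below, these can change the ratio by an arbitrarily large factor. One may thus ask what the statistical hypothesis itself predicts when no model of the source is assumed.

\vspace{0.1cm}
\noindent
The answer obtained in this letter is
\begin{equation}\label{main}
\av{J/\psi} ~\geq~ 0.33~\frac{\av{D_s^+}\av{D_s^-}}{\av{\phi}}~.
\end{equation}
Unlike (\ref{old}), this relation has no fitted parameter and applies at any level of charm production. Unlike the equality of Ref.~\cite{KR}, it survives fluctuations and exact charge conservation. To our knowledge it has not been given before.

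\vspace{0.2cm}

Statistical models go back to Fermi \cite{Fe}. In their modern form an event consists of clusters, each of which turns into an ideal hadron--resonance gas \cite{Be}. Conserved charges are imposed by a Fourier projection \cite{RT}. A hadron of mass $m_i$ and spin $j_i$ has the one--particle partition function
\begin{equation}\label{z}
z_i=\gamma_i\,V\,n_i(T)~,\qquad
n_i(T)=\frac{2j_i+1}{2\pi^2}\,m_i^2\,T\,K_2(m_i/T)~.
\end{equation}
Here $V$ and $T$ are the proper volume and the temperature of the cluster. The factor $\gamma_i$ contains the chemical potentials and one saturation factor for each light valence quark or antiquark, e.g. $\gamma_\phi=\gamma_s^2$. Boltzmann statistics is used for charmed hadrons and for the $\phi$. As in Refs.~\cite{GG,A21}, energy and momentum are conserved on average, and only decays change the yields after hadronization.

\vspace{0.2cm}

We consider the following hypothesis:
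{\bf hadrons originate from clusters, each of which shares its $N$ charm quarks and $N$ charm antiquarks among hadrons according to the statistical weights. The number of clusters and the joint distribution of their parameters $N$, $V$, $T$ and $\gamma_i$ are arbitrary, with $100~{\rm MeV}\leq T\leq 200~{\rm MeV}$.}

\vspace{0.1cm}
\noindent
The light charges $q=(B,S,Q)$ of a cluster are treated in one of two ways.

(A) The cluster is neutral. Any subset of the charges is fixed exactly to zero and the others have zero chemical potentials. Doubly and triply charmed hadrons are included.

(B) The light charges are grand canonical with arbitrary chemical potentials. Doubly and triply charmed hadrons are neglected.

\vspace{0.1cm}
\noindent
Equilibrium of all charmed hadrons, the canonical ensemble with a charm fugacity \cite{GKSG,A21} and Poisson production of pairs \cite{KGSG} correspond to particular distributions of $N$.

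\vspace{0.2cm}

We start with one cluster of given parameters. Let $\psi$ be its mean $J/\psi$ multiplicity, and let $D$ and $\bar D$ be those of a singly charmed hadron and its antiparticle. The symbols $z_\psi$, $z_D$, $n_\psi$ and $n_D$ include strong and electromagnetic feeddown, e.g. $z_\psi=\sum_i b_i z_i$ with branching ratios $b_i$. We prove that
\begin{equation}\label{lemma}
\frac{\psi}{z_\psi} ~\geq~ \frac{D}{z_D}\cdot\frac{\bar D}{z_{\bar D}}~.
\end{equation}
For a grand canonical treatment of charm this is an equality. For the usual canonical treatment it reduces to $I_1/I_0\leq 1$. The general proof combines a positive measure with the Cauchy--Schwarz inequality, an idea familiar from QCD mass inequalities \cite{We}.

\vspace{0.1cm}
\noindent
In case (A) let $\theta$ be the angles conjugate to the exactly conserved light charges, and let $L(\theta)$ be the generating function of the hadrons without charm quarks. A light hadron and its antiparticle contribute complex conjugate factors to $L$, and self--conjugate hadrons contribute positive constants. Hence $L(\theta)\geq0$, for classical or quantum statistics. Define $A_M(\theta)$ by
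\begin{equation}\label{A}
\sum_{M\geq 0}A_M(\theta)\,t^M=
\exp\Big(\sum_{i:\,c_i>0} z_i\,t^{c_i}e^{i\theta\cdot q_i}\Big)~,
\qquad A_{-1}=0~,
\end{equation}
where $c_i$ is the charm of hadron $i$. Thus $A_M$ is the weight for placing $M$ charm quarks in open charm hadrons. The weight for $M$ antiquarks is $A_M^*$. Let $z_H$ be the sum of $z_i$ over charmonia.\footnote{Hidden charm states with $q_i\neq0$ replace $z_H$ by $\sum_i z_i\cos(\theta\cdot q_i)$. The proof is unchanged as long as their total weight does not exceed that of the neutral states.}
Summing over the number $k$ of charmonia gives the partition function
\begin{equation}\label{Z}
Z=\int d\theta\,L(\theta)\sum_{k=0}^{N}\frac{z_H^k}{k!}\,|A_{N-k}(\theta)|^2~.
\end{equation}
Since $L\geq0$, the form
\begin{equation}
(f,g)=\int d\theta\,L(\theta)\sum_{k=0}^{N}\frac{z_H^k}{k!}\,f_k(\theta)\,g_k^*(\theta)
\end{equation}
is positive semidefinite. Put $a_k=A_{N-k}$ and $a'_k=A_{N-k-1}$. Then $Z=(a,a)$, and a shift of $k$ by one gives $\partial Z/\partial z_H=(a',a')$. For $c_i=1$, Eq.~(\ref{A}) gives $\partial A_M/\partial z_i=e^{i\theta\cdot q_i}A_{M-1}$. The primary multiplicity of hadron $i$ is $N_i=z_i\,\partial\ln Z/\partial z_i$, taken at fixed weight of its antiparticle. Therefore
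\begin{equation}
\frac{\psi}{z_\psi}=\frac{(a',a')}{(a,a)}~,\qquad
\frac{N_i}{z_i}=\frac{(e^{i\theta\cdot q_i}a',\,a)}{(a,a)}
\leq\sqrt{\frac{(a',a')}{(a,a)}}~.
\end{equation}
The last step is the Cauchy--Schwarz inequality, in which the phase drops out of the norm. Summing over the states that feed $D$ gives $D/z_D\leq(\psi/z_\psi)^{1/2}$. Since $\bar D=D$ and $z_{\bar D}=z_D$, Eq.~(\ref{lemma}) follows.

\vspace{0.1cm}
\noindent
In case (B) we allow, for later use, $N$ quarks and $\bar N$ antiquarks. Let $z_+$ and $z_-$ be the sums of $z_i$ over hadrons of charm $+1$ and $-1$. The probability of $k$ charmonia is
\begin{equation}
P_k\propto\frac{z_H^k\,z_+^{N-k}\,z_-^{\bar N-k}}{k!\,(N-k)!\,(\bar N-k)!}~.
\end{equation}
It obeys the balance relation of an association reaction \cite{DNS},
$x(k+1)P_{k+1}=(N-k)(\bar N-k)P_k$, with $x=z_+z_-/z_H$. Write $M=N-k$ and $\bar M=\bar N-k$, and let $E$ denote the average with $P_k$. Summation over $k$ gives
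\begin{equation}\label{bal}
x\,E[k]=E[M\bar M]~.
\end{equation}
Within each of the three groups of hadrons the species are populated in proportion to $z_i$. Hence
\begin{equation}\label{B}
\frac{\psi}{z_\psi}=\frac{E[M\bar M]}{z_+z_-}~,\qquad
\frac{D}{z_D}=\frac{E[M]}{z_+}~,\qquad
\frac{\bar D}{z_{\bar D}}=\frac{E[\bar M]}{z_-}~.
\end{equation}
For $N=\bar N$ we have $M=\bar M$, and $E[M^2]\geq E[M]^2$ proves (\ref{lemma}).

\vspace{0.2cm}

We now choose $D=D_s^+$. The $\phi$ meson carries no conserved charge, so its multiplicity is $\phi=z_\phi$ in both cases. The pairs $J/\psi\,\phi$ and $D_s^+D_s^-$ have the same quark content. The volume and all $\gamma_i$ therefore cancel, and
\begin{equation}\label{R}
\psi\,\phi\geq R(T)\,D_s^+D_s^-~,\qquad
R(T)=\frac{n_\psi\,n_\phi}{n_{D_s}^2}~.
\end{equation}
Let $\av{\ldots}$ denote the sum over clusters averaged over events. For a boost--invariant source it may equally denote a rapidity density. A second use of the Cauchy--Schwarz inequality yields
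\begin{equation}\label{sum}
\av{J/\psi}\av{\phi}\geq\big\langle\sqrt{\psi\phi}\,\big\rangle^2
\geq R_{min}\,\big\langle\sqrt{D_s^+D_s^-}\,\big\rangle^2~,
\end{equation}
where $R_{min}$ is the minimum of $R$ over the allowed temperatures. The clusters need not be independent.

\vspace{0.1cm}
\noindent
The last factor in (\ref{sum}) equals $\av{D_s^+}\av{D_s^-}$ if $D_s^+/D_s^-$ is the same in all clusters. This is automatic at zero chemical potentials. By (\ref{B}) it also holds in baryon--rich matter with common $T$ and $\gamma_i$. Otherwise, suppose that $r=(D_s^+/D_s^-)^{1/2}$ lies between $r_1$ and $r_2$. From $(r_2-r)(r-r_1)\geq0$ we get
$D_s^++r_1r_2D_s^-\leq(r_1+r_2)(D_s^+D_s^-)^{1/2}$.
Averaging, and bounding the left side by twice the geometric mean of its terms, gives the Kantorovich inequality
\begin{equation}\label{kant}
\big\langle\sqrt{D_s^+D_s^-}\,\big\rangle^2\geq
\frac{4r_1r_2}{(r_1+r_2)^2}\,\av{D_s^+}\av{D_s^-}~.
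\end{equation}
A variation of $D_s^+/D_s^-$ by a factor of two lowers the bound by only 3\%.

\vspace{0.2cm}

It remains to find $R_{min}$. We use the following states, with masses in MeV \cite{PDG}. The $J/\psi(3096.9)$ is fed by $\chi_{c0}(3414.7)$, $\chi_{c1}(3510.7)$, $\chi_{c2}(3556.2)$ and $\psi'(3686.1)$, with $b_i=0.014$, 0.343, 0.195 and 0.615. The $D_s(1968.35)$ is fed by $D_s^*(2112.2)$, $D_{s0}^*(2317.8)$ and $D_{s1}(2459.5)$, for which we set $b_i=1$. Heavier $c\bar s$ states decay mainly to $D^{(*)}K$. The $\phi$ mass is 1019.46. Charmed baryons, whose spectrum is poorly known, do not enter $R$. The values from Eq.~(\ref{z}) are listed in Table~1. They can be checked with $K_2(y)\simeq\sqrt{\pi/2y}\,e^{-y}(1+15/8y+105/128y^2-315/1024y^3)$.

\vspace{0.1cm}
\noindent
To cover temperatures between the tabulated ones, regard $\ln R$ as a function of $\beta=1/T$. Each $d^2\ln n/d\beta^2$ is a variance of the one--particle energy. For a single species it lies between $3T^2/2$ and $3T^2$, and for a mixture one adds the variance of the mean energies. The mean kinetic energy decreases with mass, so for the $J/\psi$ family this addition is at most $w\Delta^2$. Here $w$ is the feeddown fraction and $\Delta=m_{\psi'}-m_{J/\psi}$. Thus
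\begin{equation}
\frac{d^2\ln R}{d\beta^2}\leq(3T^2+w\Delta^2)+3T^2-2\cdot\frac{3T^2}{2}
=3T^2+w\Delta^2\equiv C(T)~.
\end{equation}
The function $C$ increases with $T$. On an interval $T_1\leq T\leq T_2$ the error formula for linear interpolation then gives
\begin{equation}\label{interp}
R(T)\geq\min\{R(T_1),R(T_2)\}\,
\exp\Big[-\frac{C(T_2)}{8}\Big(\frac1{T_1}-\frac1{T_2}\Big)^2\Big]~.
\end{equation}
The last row of Table~1 shows that $R_{min}\geq0.33$. This completes the proof of (\ref{main}), with the factor from (\ref{kant}) understood when $D_s^+/D_s^-$ varies.

\vspace{0.1cm}
\noindent
Additional sources of $J/\psi$ or $\phi$ mesons leave the bound valid. If a fraction $\epsilon$ of the $D_s$ mesons has another origin, such as omitted resonances or a non--statistical corona, the bound holds with an extra factor $(1-\epsilon)^2$.

\vspace{0.1cm}
\noindent
The bound is sharp. Take clusters of type (B) with equal $V$, $T$ and $\gamma_i$. Let a fraction $f$ of them contain $N$ pairs and the rest none. For $V\to\infty$ we have $x\to\infty$ and $M\to N$, so that by (\ref{B})
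\begin{equation}
\frac{\av{J/\psi}\av{\phi}}{\av{D_s^+}\av{D_s^-}}\to\frac{R(T)}{f}~.
\end{equation}
The ratio can therefore approach any value above $R_{min}$. The hypothesis gives no upper bound, and the constant in (\ref{main}) cannot exceed $R(200~{\rm MeV})=0.333$.

\vspace{0.2cm}

The assumption that both members of a pair end in the same cluster can be relaxed. Suppose that, for a given medium, the pairs are created as a Poisson process and move independently of one another. The motion within a pair is arbitrary. Consider a cluster of type (B) that receives on average $\lambda$ quarks and $\lambda$ antiquarks, including $\nu\leq\lambda$ complete pairs. Then $N=N_0+N_1$ and $\bar N=N_0+N_2$, where $N_0$, $N_1$, $N_2$ are independent Poisson variables with means $\nu$, $\lambda-\nu$, $\lambda-\nu$. Equation (\ref{bal}), with $k^2\geq k$ and $M\bar M\leq N\bar N$, gives for $N\bar N>0$
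\begin{equation}
\frac{N\bar N}{x+N+\bar N-1}\leq E[k]\leq\frac{N\bar N}{x}~.
\end{equation}
The mean of $N\bar N$ is $\lambda^2+\nu$, and that of $N^2\bar N$ is $\lambda^3+\lambda^2+2\lambda\nu+\nu$. The mean of $N+\bar N-1$ weighted with $N\bar N$ is thus $1+2\lambda+2\lambda\nu/(\lambda^2+\nu)\leq2\lambda+3$. Jensen's inequality with this weight leads to
\begin{equation}\label{poisson}
\frac{1}{1+\delta}\cdot\frac{\lambda^2+\nu}{z_+z_-}
\leq\frac{\psi}{z_\psi}\leq\frac{\lambda^2+\nu}{z_+z_-}~,
\qquad\delta=\frac{2\lambda+3}{x}~.
\end{equation}
For $\nu=\lambda$ this is the approximate formula of Ref.~\cite{KGSG}, now with a bound on its error. The means of $M$ and $\bar M$ do not exceed $\lambda$, so (\ref{lemma}) holds with a factor $1/(1+\delta)$. The same is true of (\ref{main}), with the largest $\delta$ that occurs. For the central Pb+Pb parameters of Ref.~\cite{A21}, $x\approx V/(6~{\rm fm}^3)$ and $\delta\approx0.03+18~{\rm fm}^3/V$.

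\vspace{0.2cm}

Two further bounds follow from the hypothesis when $T$ and the chemical potentials are common to all clusters and the saturation factors equal one. They involve the better measured $D^0$ mesons, for which we neglect the small difference between $z_{D^0}$ and $z_{\bar D^0}$. Repeating the step (\ref{sum}) with $V$ in place of $\phi$ gives
\begin{equation}\label{D0}
\av{J/\psi}\geq K\,\frac{\av{D^0}\av{\bar D^0}}{\av{V}}~,\qquad
K=\frac{n_\psi}{n_{D^0}^2}~.
\end{equation}
At $T=156.5$~MeV, Eq.~(\ref{z}) gives $n_\psi=2.5\cdot10^{-8}$~fm$^{-3}$. Ref.~\cite{A21} quotes a $D^0$ density of $1.2\cdot10^{-3}$~fm$^{-3}$ at a charm fugacity of 29.6. Thus $n_{D^0}\approx4.1\cdot10^{-5}$~fm$^{-3}$ and $K\approx15$~fm$^3$.

\vspace{0.1cm}
\noindent
When charm is rare, a stronger bound follows in case (B) with $N=\bar N$ from $E[M^2]\geq E[M]$. Put $Y=D^0+\bar D^0$ and $n_\pm=z_\pm/V$. Equation (\ref{B}) gives $\psi\geq vY/V$, with $v$ defined below. Since $\av{Y/V}\av{YV}\geq\av{Y}^2$, we obtain
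\begin{equation}\label{rare}
\av{J/\psi}\geq\frac{v}{V_c}\,\av{D^0+\bar D^0}~,\qquad
v=\frac{n_\psi}{n_{D^0}(n_++n_-)}~,
\end{equation}
where $V_c=\av{YV}/\av{Y}$ is the mean volume of the clusters in which charm hadronizes.

\vspace{0.2cm}

Table~2 compares (\ref{main}) and (\ref{D0}) with the ALICE results for Pb+Pb collisions at $\sqrt{s_{NN}}=5.02$~TeV \cite{Apsi,ADs,Aphi,AD0}. The inputs are rounded and error correlations are ignored. In both centrality classes the $J/\psi$ yield is about 1.4 times the bound (\ref{main}) and about 0.75 times the bound (\ref{D0}). Each difference is smaller than one standard deviation. Within the present large errors, the yield is compatible with the minimum allowed by statistical hadronization.

\vspace{0.1cm}
\noindent
At the SPS only a rough test is possible. For the 20\% most central Xe+La collisions at 150$A$~GeV/$c$, NA61/SHINE reports preliminary values of $\av{D^0+\bar D^0}$ between $0.218\pm0.039\pm0.060$ and $0.303\pm0.054\pm0.074$, depending on the extrapolation \cite{NA61}. We take $0.26\pm0.10$ and estimate the other inputs of (\ref{rare}) as follows.

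\vspace{0.1cm}
\noindent
For $T=156.5$~MeV and $\mu_B\approx240$~MeV we write $n_++n_-\approx2n_{D^0}(1.8+2.4\,\xi)$. The first term counts $D^0$, $D^+$ and $D_s$ mesons. In the second, $2.4=\cosh(\mu_B/T)$ and $\xi$ is the ratio of charmed baryons to $D^0$ mesons at $\mu_B=0$. We vary $\xi$ from 0.4 to 0.8 to allow for unobserved baryons, which gives $v=2.4\pm0.4$~fm$^3$. About 185 participants with 1.9 negative hadrons each give $\av{h^-}\approx350$. The volume per negative hadron, about 5.4~fm$^3$ at the LHC \cite{A21,Api}, then implies a total volume of 1900~fm$^3$. We assign errors of 10\% to $\av{h^-}$ and 20\% to the volume per hadron. A cluster cannot be larger than the whole fireball, so
\begin{equation}\label{sps}
\frac{\av{J/\psi}}{\av{h^-}}\geq(0.9\pm0.5)\cdot10^{-6}~.
\end{equation}
No $J/\psi$ data were used to obtain this number. The observed constant (\ref{old}), which in Ref.~\cite{GG} was reproduced by fitting the temperature, agrees with it. The comparison assumes that (\ref{old}), established for other nuclei, applies to Xe+La. The reverse inference, from $J/\psi$ data to a large open charm yield, was made for a single uniform fireball in Refs.~\cite{GKSG,KGSG}.

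\vspace{0.2cm}

To summarize, statistical hadronization sets a sharp lower limit on the $J/\psi$ multiplicity in terms of the $D_s$ and $\phi$ multiplicities. The limit needs no charm cross section, volume, charmed baryon spectrum or model of fluctuations, and only a wide range for the temperature. It is proved for cases (A) and (B). The proof does not cover microcanonical clusters or small clusters with exactly fixed nonzero charges, and so it does not apply to p+p interactions at low energy. The present data are consistent with the bounds but do not test them precisely.

\vspace{0.2cm}

The result has the following consequences.

{\bf 1.} The statistical hypothesis can be refuted with three yields from one class of collisions, without a p+p or Drell--Yan reference. A ratio above 0.35 does not refute it. A ratio significantly below 0.33 at the LHC could not be repaired by any change of the cluster distribution. It would point to non--statistical formation or to reactions after hadronization, such as those studied in Ref.~\cite{SBR}.

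{\bf 2.} The measured $J/\psi$ and $\phi$ yields limit open charm from above. For the 0--10\% and 30--50\% classes, (\ref{main}) requires $dN_{D_s}/dy\leq2.2\pm0.2$ and $0.41\pm0.03$. These limits have errors smaller than those of the direct measurements, so more precise $D_s$ data will test them.

{\bf 3.} Relative to open charm, the $J/\psi$ yield probes the spatial distribution of charm and is a poor thermometer, in line with Refs.~\cite{KR,A03}. Equations (\ref{old}) and (\ref{rare}) give $V_c\geq1800\pm800$~fm$^3$ in Xe+La collisions. If the NA61/SHINE yield is confirmed, charm--neutral statistical clusters at the SPS must be comparable in size to the whole fireball. This bears on the question of the locality of charm hadronization raised in Ref.~\cite{GKPT}.

\newpage

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\hline
$T$ [MeV] & 100 & 120 & 140 & 160 & 180 & 200\\
\hline
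$R_0$ & 1.153 & 1.570 & 1.960 & 2.320 & 2.649 & 2.949\\
$F_\psi$ & 1.013 & 1.028 & 1.048 & 1.074 & 1.102 & 1.134\\
$F_{D_s}$ & 1.855 & 2.135 & 2.409 & 2.674 & 2.928 & 3.170\\
$R=R_0F_\psi/F_{D_s}^2$ & 0.3395 & 0.3539 & 0.3541 & 0.3484 & 0.3406 & 0.3327\\
Eq.~(\ref{interp}) & -- & 0.333 & 0.349 & 0.344 & 0.337 & 0.330\\
\hline
\end{tabular}
\caption{The ratio $R(T)$ of Eq.~(\ref{R}). $R_0$ is its value without feeddown. $F_\psi$ and $F_{D_s}$ are the ratios of total to direct densities, so that $w=1-1/F_\psi$. The last row is the lower limit on $R$ in the 20~MeV interval ending at the given temperature.}
\end{table}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & 0--10\% & 30--50\%\\
\hline
$D_s^+$ \cite{ADs} & $1.89^{+0.39}_{-0.58}$ & $0.34^{+0.11}_{-0.10}$\\
$\phi$ \cite{Aphi} & $14.9\pm1.2$ & $3.9\pm0.3$\\
$D^0$ \cite{AD0} & $6.8\pm1.0$ & $1.28\pm0.20$\\
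$V$ [fm$^3$] \cite{A21} & $4997\pm455$ & $1238\pm113$\\
\hline
$J/\psi$, lower bound (\ref{main}) & $0.08\pm0.04$ & $0.010^{+0.007}_{-0.005}$\\
$J/\psi$, lower bound (\ref{D0}) & $0.14\pm0.04$ & $0.020\pm0.006$\\
$J/\psi$, data \cite{Apsi} & $0.108\pm0.013$ & $0.0144\pm0.0015$\\
\hline
\end{tabular}
\caption{Yields and volumes per unit rapidity at midrapidity in Pb+Pb collisions at $\sqrt{s_{NN}}=5.02$~TeV. Errors are added in quadrature, and the uncertainty of $K$ is not included. The semicentral $\phi$ yield is the mean of the 30--40\% and 40--50\% values. The inclusive $J/\psi$ yields, about 0.12 and 0.016, are reduced by an assumed 10\% contribution from beauty decays.}
\end{table}

\end{document}
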